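\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\ba}{\bar{\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Hitting Times and the Critical Window for the\\ Orientability of Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
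\maketitle

\begin{abstract} \small
A $k$-uniform hypergraph is $(w,\ell)$-orientable if every edge can be assigned to $w$ of its vertices so that no vertex receives more than $\ell$ edges. For random hypergraphs on $n$ vertices the threshold density $c^*$ of this property is known, which locates the transition up to $o(n)$ edges. We locate it exactly. For all $k>w\ge1$ we show that with probability $1-o(1)$, at every step of the random hypergraph process and for every $\ell$ simultaneously, the hypergraph is orientable if and only if its core is not overloaded. Moreover, the overload of the core equals the number of assignments that must fail. For fixed $\ell$ and $(w,\ell)\neq(k-1,1)$ we deduce that the time at which orientability is lost is asymptotically normal, centred at $c^*n$ and with an explicit variance $\sigma^2n$.

In particular, we obtain the limiting failure probability of cuckoo hashing throughout its critical window, and the limit law of the smallest possible stash.
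\end{abstract}

\section{Introduction}

We study the moment at which a growing random hypergraph stops being orientable. Let $k>w\ge1$ and $\ell\ge1$ be integers. A $k$-uniform hypergraph is \emph{$(w,\ell)$-orientable} if each edge can be assigned to $w$ of its vertices with no vertex receiving more than $\ell$ edges. For $w=1$ we simply say \emph{$\ell$-orientable}. Let $H_0\subset H_1\subset\cdots$ be the process that starts from $n$ isolated vertices and adds the $\binom nk$ possible edges in a uniformly random order. Thus $H_m$ is a uniformly random $k$-uniform hypergraph with $m$ edges.

The first-order behaviour is known. There is a constant $c^*=c^*(k,w,\ell)$ such that
\begin{equation}\label{eq:known}
\Pr{H_{\lfloor cn\rfloor}\text{ is $(w,\ell)$-orientable}}\to
\begin{cases}0,&\text{if }c>c^*,\\ 1,&\text{if }c<c^*.\end{cases}
\end{equation}
For graphs this is due to Cain, Sanders and Wormald~\cite{CSW} and to Fernholz and Ramachandran~\cite{FR}. The case $k\ge3$, $w=\ell=1$ was settled in~\cite{DGM,FP,FM}, and the case $k\geq 3$, $w=1$, $\ell\ge2$ by Fountoulakis, Khosla and Panagiotou~\cite{FKP}. Gao and Wormald~\cite{GW} treated general $w$ for large $\ell$. Lelarge~\cite{Lel} covered all parameters, and also found the size of a largest partial orientation up to an error of $o(n)$. Leconte, Lelarge and Massouli\'e~\cite{LLM} extended this to a model in which an edge may be assigned to the same vertex several times.

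Statement~\eqref{eq:known} leaves $o(n)$ steps of the process undecided. Our main result decides all of them. Put $s=k-w$. The \emph{deficiency} $\df_\ell(H)$ of a hypergraph with $m$ edges is $wm$ minus the largest number of incident vertex--edge pairs that can be chosen with at most $w$ at each edge and at most $\ell$ at each vertex. It vanishes exactly when $H$ is orientable. In the bipartite incidence graph of $H$, keep deleting vertices of $H$ that have at most $\ell$ incidences left and edges of $H$ that have at most $s$ incidences left. What remains is the \emph{core}, called the $(w,\ell+1)$-core in~\cite{GW}. If it has $N_1$ vertices, $N_2$ edges and $T$ incidences, then its \emph{overload} is
\[
X_\ell(H)=T-\ell N_1-sN_2 .
\]
For $w=1$ the core is the usual $(\ell+1)$-core, and $X_\ell(H)=N_2-\ell N_1$. An edge with $j$ vertices in the core must be assigned to at least $j-s$ of them, so a positive overload rules out an orientation. We show that this is the only obstruction.

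\begin{theorem}\label{thm:main}
Let $k>w\ge1$. With probability $1-o(1)$, for all $0\le m\le\binom nk$ and all $\ell\ge1$ simultaneously,
\begin{equation}\label{eq:main}
\df_\ell(H_m)=\max\{0,X_\ell(H_m)\}.
\end{equation}
In particular, for every $\ell$ the process loses $(w,\ell)$-orientability at the very step at which the overload of its core first becomes positive.
\end{theorem}

We also determine the law of this step. Let $(w,\ell)\ne(k-1,1)$, that is, $\ell s\ge2$. Write $a^+=\max\{a,0\}$ and
\[
Q(\xi,\ell)=\Pr{\Po(\xi)\ge\ell},\qquad B(y)=\Pr{\Bin(k-1,y)\ge s},\qquad R(y)=\E(\Bin(k,y)-s)^+ .
\]
Let $\chi(\xi)=\xi/\big(kB(Q(\xi,\ell))\big)$ and $c_0=\min_{\xi>0}\chi(\xi)$. For $c>c_0$ let $\xi$ be the largest solution of $\chi(\xi)=c$, put $\by=Q(\xi,\ell)$, and let $Z\sim\Po(\xi)$ and $Z'\sim\Bin(k,\by)$. Define
\[
\phi(c)=cR(\by)-\ell Q(\xi,\ell+1),\qquad
\nu(c)=c\Var\big((Z'-s)^+\big)-\E(Z-\ell)^+\cdot\E(\ell-Z)^+ .
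\]
The function $\phi$ has a unique zero $c^*$ (Claim~\ref{cl:calc}), and this is the constant in~\eqref{eq:known}. Throughout, $\Nor$ is a standard normal variable.

\begin{theorem}\label{thm:window}
Fix $k>w\ge1$ and $\ell\ge1$ with $(w,\ell)\ne(k-1,1)$. Let $\sigma=\sqrt{\nu(c^*)}/R(\by)$, where $\by$ is taken at $c=c^*$. Then $\sigma>0$, and for every real $z$ and $m=\lfloor c^*n+z\sqrt n\rfloor$,
\[
\Pr{H_m\text{ is $(w,\ell)$-orientable}}\to\Pr{\Nor>z/\sigma}
\qquad\text{and}\qquad
\frac{\df_\ell(H_m)}{\sqrt n}\stackrel{d}{\to}R(\by)\,(z+\sigma\Nor)^+ .
\]
Moreover, for every $c>c^*$ we have $\big(\df_\ell(H_{\lfloor cn\rfloor})-\phi(c)n\big)/\sqrt n\stackrel{d}{\to}\sqrt{\nu(c)}\,\Nor$.
\end{theorem}

For $w=1$, which includes the setting of~\cite{FKP}, the constants simplify. At $c=c^*$ the parameter $\xi$ solves $k\ell=\xi Q(\xi,\ell)/Q(\xi,\ell+1)$, and
\[
c^*=\frac{\xi}{k\by^{k-1}},\qquad
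\sigma^2=\frac{c^*}{\by^k}\Big(1-\by^k-(k-1)\,\E(\ell-Z)^+\Big).
\]
In the excluded case $(w,\ell)=(k-1,1)$ the transition coincides with the birth of the giant component~\cite{Lel} and is of a different kind. Theorem~\ref{thm:main} covers that case, and also $\ell$ growing with $n$, but we derive no limit law for either. We do not treat the more general model of~\cite{LLM}.

The closest earlier result is due to Frieze and Melsted~\cite{FM}, who proved~\eqref{eq:main} for $w=\ell=1$, $k\ge3$ and a single value of $m$ linear in $n$. For graphs and $\ell\to\infty$, Gao, P\'erez-Gim\'enez and Sato~\cite{GPS} obtained precise bounds on the threshold from the arboricity of the random graph process. Gaussian limits are known for cores of random graphs~\cite{JL08}, for the appearance of the $2$-core of a random hypergraph~\cite{DM}, and for the matching number of a sparse random graph~\cite{GKSS}. To our knowledge, the limit law of the orientability transition was not known for any of the parameters in Theorem~\ref{thm:window}. Our proofs do not use~\eqref{eq:known}.

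\subsection{Applications}

\paragraph{Cuckoo Hashing} Take $w=1$, and view the vertices as buckets of size $\ell$ and the edges as items with $k$ admissible buckets. By Theorem~\ref{thm:window}, the number of items that the table can accept is approximately $c^*n+\sigma\sqrt n\,\Nor$. For $(k,\ell)=(3,1)$, $(2,2)$ and $(3,2)$ the pair $(c^*,\sigma)$ is about $(0.9179,0.321)$, $(1.7940,0.619)$ and $(1.9764,0.176)$, respectively. The deficiency is the least number of items that have to be kept in a stash, so its limit law is determined as well.

\paragraph{Load Balancing} Suppose that jobs arrive one by one, each with $k$ admissible machines. Theorem~\ref{thm:main} with $w=1$ shows that, with high probability, the optimal maximum load is at all times the largest edge-to-vertex ratio of a $j$-core, $j\geq1$, rounded up. It can therefore be read off from one pass of minimum-degree deletion.

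\paragraph{Parallel Access to Hard Disks} Suppose that each of $m$ blocks can be recovered from any $w$ of its $k$ pieces, which lie on random disks. If every disk holds more than $\ell$ pieces, then the core is the whole hypergraph. In that case Theorem~\ref{thm:main} says that $\ell$ reads per disk suffice exactly when the trivial condition $wm\le\ell n$ holds.

\section{Proof Strategy \& The Upper Bound}\label{sec:strategy}

We work in the incidence graph. To avoid confusion we call its vertices \emph{nodes} and its edges \emph{links}. The vertex set $V$ of the hypergraph is \emph{side 1} and its edge set $E$ is \emph{side 2}. A node $u$ has \emph{capacity} $b(u)=\ell$ on side 1 and $b(u)=s$ on side 2. For a set $S$ of nodes, $\lk(S)$ is the number of links inside $S$, and
\[
f(S)=\lk(S)-\sum_{u\in S}b(u).
\]
The core $C$ is the largest set in which every node $u$ has more than $b(u)$ links, and $X_\ell=f(C)$. By the max-flow min-cut theorem, the largest number of links that can be chosen in the definition of the deficiency is the minimum, over $U\subseteq V$ and $A\subseteq E$, of
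\[
\ell|U|+w(m-|A|)+\big(k|A|-\lk(U\cup A)\big)=wm-f(U\cup A).
\]
Hence
\begin{equation}\label{eq:minmax}
\df_\ell(H)=\max_S f(S)\ge X_\ell(H)^+ .
\end{equation}
Adding an edge raises the deficiency by at least $0$ and at most $w$.

For $m=O(n)$ we use the process $\Ht_m$, whose edges are independent uniformly random $k$-tuples of vertices. Its incidence graph has $k$ links at each edge, some of which may be parallel. All of the above applies to it. Our results follow from three theorems. The first one yields the upper bound on the time at which orientability is lost.

\begin{theorem}\label{thm:core}
Let $\ell s\ge2$ and $m/n\to c>c_0$. Then $\nu(c)>0$ and
\[
\big(X_\ell(\Ht_m)-n\phi(m/n)\big)/\sqrt n\stackrel d\to\sqrt{\nu(c)}\,\Nor .
\]
\end{theorem}

The other two say that equality holds in~\eqref{eq:minmax}. Most of the work goes into the sparse range.

\begin{theorem}\label{thm:sparse}
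Fix positive integers $\ell$ and $K$. With probability $1-o(1)$ we have $\df_\ell(\Ht_m)=X_\ell(\Ht_m)^+$ for all $m\le Kn$.
\end{theorem}

\begin{theorem}\label{thm:dense}
For every $\delta>0$ there is an integer $K$ such that, with probability at least $1-\delta-o(1)$, the following holds for all $m\ge Kn$ and $\ell\ge1$. We have $\df_\ell(H_m)=X_\ell(H_m)^+$, and $\df_\ell(H_m)=0$ if $\ell\ge2wm/n$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:window}]
We obtain the process $(H_m)$ from $(\Ht_m)$ by discarding each tuple that repeats a vertex or an earlier edge. For fixed $K$, the expected number of discarded tuples among the first $Kn$ is $O(1)$. The probability that there is none is bounded away from zero, and given this event $(\Ht_m)_{m\le Kn}$ is distributed as $(H_m)_{m\le Kn}$. So Theorem~\ref{thm:sparse} also holds for $H_m$.

Given $\delta>0$, take $K$ from Theorem~\ref{thm:dense}. That theorem gives~\eqref{eq:main} for $m\ge Kn$. It also gives $\df_\ell(H_{Kn})=0$ for $\ell\ge2wK$. For these $\ell$ and $m\le Kn$, both sides of~\eqref{eq:main} vanish by monotonicity and~\eqref{eq:minmax}. The finitely many remaining $\ell$ are covered by Theorem~\ref{thm:sparse}. As $\delta$ is arbitrary, Theorem~\ref{thm:main} follows.

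Now let $m=O(n)$ and $j=\lceil\ln n\rceil$. With probability $1-o(1)$ at most $j$ of the first $m+j$ tuples are discarded. Together with Theorem~\ref{thm:sparse} this gives, with probability $1-o(1)$,
\[
X_\ell(\Ht_m)^+-wj\le\df_\ell(H_m)\le X_\ell(\Ht_{m+j})^+ .
\]
By Claim~\ref{cl:calc} below, $n\phi(m/n)=R(\by)z\sqrt n+O(1)$ for $m=\lfloor c^*n+z\sqrt n\rfloor$, and $\phi(c)>0$ for $c>c^*$. All statements of Theorem~\ref{thm:window} now follow from Theorem~\ref{thm:core}, applied at $m$ and at $m+j$, because its limit law is continuous.
\end{proof}

We shall use two standard tools. The Efron--Stein inequality bounds the variance of a function of independent variables by half the sum of the expected squared changes caused by resampling one variable. The bounded differences inequality~\cite{McD} concerns a function of $O(n)$ independent variables, or of uniform permutations of $O(n)$ items, which changes by $O(1)$ when one variable is altered or two items are swapped. Such a function deviates from its mean by more than $u$ with probability at most $2e^{-\Omega(u^2/n)}$.

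\subsection{Proof of Theorem~\ref{thm:core} and the Value of $\sigma$}

In this subsection $\ell s\ge2$, and we write $X$ for $X_\ell(\Ht_m)$.

\subsubsection*{The Fixed Point}

For $c>c_0$ put $\bx=B(\by)=\xi/(kc)$. Define
\[
\Phi_c(x,y)=\E(\Po(kcx)-\ell)^++cR(y)-kcxy,\qquad \psi_c(y)=\Phi_c(B(y),y).
\]
Since $R'=kB$, we have
\[
\partial_x\Phi_c=kc\,(Q(kcx,\ell)-y),\qquad \partial_y\Phi_c=kc\,(B(y)-x).
\]
Both derivatives vanish at $(\bx,\by)$. From $\E(Z-\ell)^+=\xi\by-\ell Q(\xi,\ell+1)$ we get $\Phi_c(\bx,\by)=\phi(c)$. Finally, set
\[
\kappa_1=\frac{\ell\,\Pr{Z=\ell}}{\by},\qquad\kappa_2=\frac{s\,\Pr{\Bin(k-1,\by)=s}}{\bx}.
\]

\begin{claim}\label{cl:calc}
For $c>c_0$ the parameter $\xi$ is a smooth function of $c$, and the following hold.
\begin{enumerate}
\item[(i)] $\kappa_1\kappa_2<1$.
\item[(ii)] The function $Q(kcB(y),\ell)-y$ vanishes at $\by$, has negative derivative there, and is negative on $(\by,1]$.
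\item[(iii)] $\psi_c(0)=0$, $\psi_c(\by)=\phi(c)$, and $\psi_c(y)<\phi(c)^+$ for $0<y<\by$.
\item[(iv)] $\phi'(c)=R(\by)>0$, and $\phi$ has a unique zero in $(c_0,\infty)$.
\end{enumerate}
\end{claim}

\begin{proof}
Regard $\by,\bx,\kappa_1,\kappa_2$ as functions of $\xi>0$. Then $\kappa_1=d\ln\by/d\ln\xi$ and $\kappa_2=d\ln\bx/d\ln\by$, so $d\ln\chi/d\ln\xi=1-\kappa_1\kappa_2$. Moreover,
\[
\frac\ell{\kappa_1}=\sum_{j\ge0}\frac{\ell!\,\xi^j}{(\ell+j)!},\qquad
\frac s{\kappa_2}=\binom{k-1}{s}^{-1}\sum_{j\ge0}\binom{k-1}{s+j}\Big(\frac{\by}{1-\by}\Big)^j .
\]
Thus $\kappa_1\kappa_2$ decreases strictly from $\ell s\ge2$ to $0$. So $\chi$ first decreases strictly and then increases strictly, and it tends to infinity at both ends. For $c>c_0$ the equation $\chi(\xi)=c$ has exactly two solutions, and $\chi'>0$ at the larger one. This gives smoothness and (i).

For $y=Q(\zeta,\ell)$, the sign of $Q(kcB(y),\ell)-y$ is that of $c-\chi(\zeta)$. Its derivative at $\by$ is $\kappa_1\kappa_2-1$, which proves (ii). Since
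\[
\psi_c'(y)=kcB'(y)\big(Q(kcB(y),\ell)-y\big),
\]
the function $\psi_c$ first decreases strictly and then increases strictly on $[0,\by]$. This proves (iii).

As $(\bx,\by)$ is a critical point, $\phi'(c)=\partial_c\Phi_c(\bx,\by)=R(\by)$. The function $\psi_{c_0}$ is strictly decreasing, so $\phi(c)$ has a negative limit as $c\downarrow c_0$. Finally, $\phi(c)\ge cR(\by)-\ell\to\infty$ as $c\to\infty$.
\end{proof}

\subsubsection*{Exposing the Core}

From now on $c=m/n$, and $c$ converges to a limit larger than $c_0$. We generate $\Ht_m$ as follows. First we throw $km$ \emph{clones} independently and uniformly into the vertices, which gives a degree sequence $\mathbf d=(d_v)_{v\in V}$, and we give each edge $k$ clones. Then we pair the clones of the two sides uniformly at random. The pairs are the links.

We expose the pairing by a two-sided version of the procedure of Janson and Luczak~\cite{JL07,JL08}. Every clone gets an independent uniform label from $[0,1]$. The two sides have \emph{levels} $x_0=y_0=1$. Call a node $u$ \emph{light} if at most $b(u)$ of its clones are unpaired, and \emph{heavy} otherwise. In step $j=1,\dots,km$ we select an unpaired clone by a fixed rule that ignores the labels and gives priority to clones of light nodes. We pair it with the unpaired clone of largest label on the other side, and lower the level of that side to this label. The resulting levels are $x_j$ and $y_j$.

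Condition on $\mathbf d$ and on the pairs and levels produced before step $j$. The labels of the unpaired clones are then independent and uniform on $[0,x_{j-1}]$ or $[0,y_{j-1}]$, according to their side. Hence the partner in step $j$ is uniformly random. Independently of the partner and of the past, $x_jy_j/(x_{j-1}y_{j-1})$ is distributed as the maximum of $km-j+1$ uniform variables. So the pairing is uniform, and the products $x_jy_j$, $j\geq1$, are distributed as the decreasing order statistics of $km$ uniform variables and are independent of the hypergraph. With $N(z)=|\{j\geq 1:x_jy_j<z\}|$ we conclude that
\begin{equation}\label{eq:indep}
N(z)\sim\Bin(km,z),\qquad N(\cdot)\text{ is independent of }\Ht_m,\qquad N(x_jy_j)=km-j .
\end{equation}

Let $J$ be the first time at which no light node has an unpaired clone. Every link formed up to then had a light end, so no node of the core has become light. Conversely, the unpaired clones will be paired among heavy nodes. Hence the heavy nodes at time $J$ form the core, and the unpaired clones form its links. In particular, given its nodes and degrees, the core is a uniform pairing.

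Let $d_u(x)$ be the number of clones of $u$ with label smaller than $x$. Up to time $J$, a heavy node loses clones only through the lowering of its level. So for $j\le J$ a vertex $v$ is heavy if and only if $d_v(x_j)>\ell$, and in that case it has $d_v(x_j)$ unpaired clones. The same holds for edges, with $y_j$ and $s$. For $i=1,2$ define
\[
A_i(x)=\sum_{u\text{ on side }i}d_u(x)\mathbf 1[d_u(x)>b(u)],\qquad
Y_i(x)=\sum_{u\text{ on side }i}(d_u(x)-b(u))^+ .
\]
Then
\begin{equation}\label{eq:heavy}
A_1(x_j),\,A_2(y_j)\le N(x_jy_j)\quad\text{for }j\le J,\text{ with equality for }j=J.
\end{equation}
The common value at $j=J$ is the number $T$ of links of the core. Therefore
\begin{equation}\label{eq:X}
X=Y_1(x_J)+Y_2(y_J)-N(x_Jy_J).
\end{equation}

\begin{lemma}\label{lem:core}
Let $\delta=n^{-1/2}\ln n$. With probability $1-n^{-\omega(1)}$ we have $x_J=\bx+O(\delta)$ and $y_J=\by+O(\delta)$, and the core has the following properties. It has $(\Pr{Z=i}+o(1))n$ vertices of degree $i$ for each $i>\ell$, and $(\Pr{Z'=i}+o(1))m$ edges of degree $i$ for each $i>s$. Moreover, $T=(kc\bx\by+o(1))n$ and $X=(\phi(c)+o(1))n$.
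\end{lemma}

\begin{proof}
We apply the bounded differences inequality on a grid of mesh $1/n$ and use monotonicity between grid points. With probability $1-n^{-\omega(1)}$, uniformly on $[0,1]$,
\[
\frac{A_1(x)}{km}=xQ(kcx,\ell)+O(\delta),\qquad\frac{A_2(y)}{km}=yB(y)+O(\delta),\qquad\frac{N(z)}{km}=z+O(\delta).
\]
In the same way, for all $i$, the proportion of vertices with $d_v(x)\ge i$ is $Q(kcx,i)+O(\delta)$, and the proportion of edges with $d_e(y)\ge i$ is $\Pr{\Bin(k,y)\ge i}+O(\delta)$. It thus suffices to locate $(x_J,y_J)$.

Suppose that $j\le J$ and $y_j\ge\by/2$. By~\eqref{eq:heavy} we have $x_j\ge B(y_j)-O(\delta)$, so $x_j$ is bounded away from zero. By~\eqref{eq:heavy} again,
\[
y_j\ge Q(kcx_j,\ell)-O(\delta)\ge Q(kcB(y_j),\ell)-O(\delta).
\]
By Claim~\ref{cl:calc}(ii) there are constants $\eta,K_1>0$ such that $y_j\notin[\by-\eta,\by-K_1\delta]$. The estimate for $N$ gives $x_jy_j-x_{j+1}y_{j+1}=O(\delta)$, and so $y_j-y_{j+1}=O(\delta)$. Hence the level cannot jump over this interval, and $y_J>\by-K_1\delta$. At $j=J$ we have equality in~\eqref{eq:heavy}. Thus $x_J=B(y_J)+O(\delta)$ and $y_J=Q(kcB(y_J),\ell)+O(\delta)$. Now Claim~\ref{cl:calc}(ii) yields $y_J=\by+O(\delta)$, and so $x_J=\bx+O(\delta)$.
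\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
A hat denotes a variable minus its mean, and $o_p(\sqrt n)$ denotes a variable that tends to zero in probability after division by $\sqrt n$. For fixed $x,y$ we have
\[
\E Y_1(x)+\E Y_2(y)-\E N(xy)=n\Phi_c(x,y)+O(1).
\]
Since $(\bx,\by)$ is a critical point, Lemma~\ref{lem:core} gives $n\Phi_c(x_J,y_J)=n\phi(c)+O(\ln^2n)$.

Let $|x-\bx|=O(\delta)$. Resampling the vertex and label of one clone changes $Y_1(x)-Y_1(\bx)$ by at most $2$. There is no change unless the old or the new vertex has a label between $x$ and $\bx$, which has probability $O(\delta)$. By the Efron--Stein inequality, $\Var(Y_1(x)-Y_1(\bx))=O(n\delta)$. We apply Chebyshev's inequality with deviation $n^{1/3}$ at $O(\ln^2n)$ points of spacing $n^{-1/2}/\ln n$, and use monotonicity between them. This gives $\hat Y_1(x_J)=\hat Y_1(\bx)+o_p(\sqrt n)$. The same argument applies to $Y_2$ and $N$. So~\eqref{eq:X} becomes
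\begin{equation}\label{eq:conv}
X-n\phi(c)+\hat N(\bx\by)=\hat Y_1(\bx)+\hat Y_2(\by)+o_p(\sqrt n).
\end{equation}
The point of this identity is that $X$ and $N$ are independent, so we can divide characteristic functions.

Let $g(i)=\E(\Bin(i,\bx)-\ell)^+$, let $\Sigma=\E(Y_1(\bx)\mid\mathbf d)=\sum_vg(d_v)$, and let $D\sim\Po(kc)$. Given $\mathbf d$, the variable $Y_1(\bx)-\Sigma+\hat Y_2(\by)$ is a sum of independent centred terms. With probability $1-o(1)$ all of them are bounded by $\ln n$, and their total variance is $(\nu_1+o(1))n$, where
\[
\nu_1=\Var\big((Z-\ell)^+\big)-\Var g(D)+c\Var\big((Z'-s)^+\big).
\]
By~\eqref{eq:indep}, $\hat N(\bx\by)$ is a centred binomial variable of variance $\nu_2n$, where $\nu_2=kc\bx\by(1-\bx\by)$, and it is independent of $(\mathbf d,X)$. Subtract $\hat\Sigma$ from both sides of~\eqref{eq:conv} and take conditional characteristic functions. For every real $t$ we get
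\begin{equation}\label{eq:chf}
\E\Big(e^{\mathrm it(X-n\phi(c)-\hat\Sigma)/\sqrt n}\,\Big|\,\mathbf d\Big)-e^{-(\nu_1-\nu_2)t^2/2}\to0\quad\text{in probability}.
\end{equation}
In particular, $\nu_1\ge\nu_2$ in the limit.

It remains to treat $\Sigma$. Throw an independent number $M\sim\Po(km)$ of clones instead of $km$, using the same sequence of random vertices, and call the resulting sum $\Sigma'$. This is a sum of $n$ independent copies of $g(D)$, and $\E\Sigma'=\E\Sigma+O(1)$. Note that $0\le g(i+1)-g(i)\le1$ and $\E(g(D+1)-g(D))=\bx\by$. Condition on $M$ with $|M-km|\le n\delta$. Then $\Sigma'-\Sigma$ has mean $\bx\by(M-km)+O(n\delta^2)$. Its variance is $O(n\delta)$ by the Efron--Stein inequality, since a common clone matters only if its vertex receives one of the $|M-km|$ additional clones. Hence
\[
\hat\Sigma+\bx\by(M-km)=\hat\Sigma'+o_p(\sqrt n).
\]
The two terms on the left are independent. So $\hat\Sigma/\sqrt n$ is asymptotically normal with variance $\nu_3=\Var g(D)-kc(\bx\by)^2$. We have $\operatorname{Cov}(g(D),D)=kc\bx\by$, and $g$ is not affine because $g(0)=g(1)=0<g(\ell+1)$. Thus $\nu_3>0$ by the Cauchy--Schwarz inequality.

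Together with~\eqref{eq:chf}, this shows that $(X-n\phi(c))/\sqrt n$ is asymptotically normal with the positive variance
\[
\nu_1-\nu_2+\nu_3=\Var\big((Z-\ell)^+\big)+c\Var\big((Z'-s)^+\big)-\xi\by .
\]
Finally, the identity $\E(Zh(Z))=\xi\,\E h(Z+1)$ with $h(i)=(i-\ell)^+$ gives $\Var((Z-\ell)^+)=\xi\by-\E(Z-\ell)^+\cdot\E(\ell-Z)^+$. So the variance equals $\nu(c)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

The function $f$ is supermodular, that is, $f(S\cup S')+f(S\cap S')\ge f(S)+f(S')$. So its maximizers are closed under unions and intersections. Let $S^-$ be the smallest maximizer. For a node $u$ of the core let $d(u)$ be its degree in the core, and put $r(u)=d(u)-b(u)\ge1$.

\begin{proposition}\label{prop:det}
Every $u\in S^-$ has more than $b(u)$ links inside $S^-$, and so $S^-\subseteq C$. If $\df_\ell(H)>X_\ell(H)^+$, then $S^-\neq\emptyset$, and $W=C\setminus S^-$ satisfies
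\begin{equation}\label{eq:W}
\lk(W)>\sum_{u\in W}r(u).
\end{equation}
\end{proposition}

\begin{proof}
Removing a node with at most $b(u)$ links inside $S^-$ would give a smaller maximizer. The rest follows from~\eqref{eq:minmax} and the identity $f(C)-f(S^-)=\sum_{u\in W}r(u)-\lk(W)$.
\end{proof}

If $\ell=s=1$, then $r(u)=d(u)-1\ge d(u)/2$, so~\eqref{eq:W} is impossible and Theorem~\ref{thm:sparse} holds for every hypergraph. From now on $\ell s\ge2$, and hence
\begin{equation}\label{eq:56}
\frac1{\ell+1}+\frac1{s+1}\le\frac56 .
\end{equation}
The plan is as follows. If equality fails in~\eqref{eq:minmax}, then neither $S^-$ nor $W$ can be small (Lemmas~\ref{lem:small} and~\ref{lem:obstacle}). So many links join them (Lemma~\ref{lem:exp}). However, we will see that a maximizer has only $o(n)$ links to the rest of the core (Lemma~\ref{lem:boundary}).

\begin{lemma}\label{lem:small}
For fixed $K$ there is an $\eta>0$ such that, with probability $1-o(1)$, every non-empty set $S$ of nodes of $\Ht_{Kn}$ satisfies $\lk(S)<6|S|/5$ if $|S|\le\eta n$, and $\lk(S)\le|S|$ if $|S|\le\ln\ln n$.
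\end{lemma}

\begin{proof}
Let $|S|=t\le n$. The edges in $S$ have at most $kt$ links, and each of them ends in $S$ independently with probability at most $t/n$. So the expected number of such sets with at least $h$ links is at most
\[
\binom{(K+1)n}{t}2^{kt}(t/n)^h\le K_1^t(t/n)^{h-t}
\]
for a constant $K_1$. For $h=\lceil6t/5\rceil$, the sum over $t\le\eta n$ is $o(1)$ if $K_1\eta^{1/5}<1/2$. For $h=t+1$, the sum over $t\le\ln\ln n$ is $o(1)$.
\end{proof}

In the next three lemmas $m/n\to c>c_0$, and $\xi,\bx,\by,\kappa_1,\kappa_2$ refer to the limit $c$. We condition on the nodes and degrees of the core, and assume that they are as in Lemma~\ref{lem:core}. The core is then a uniform pairing with $T=\Theta(n)$ clones on each side.

An \emph{obstacle} is a set of links of the core that has more links than it meets nodes, and that meets each of these nodes $u$ more than $r(u)$ times. Every set $W$ that satisfies~\eqref{eq:W} spans an obstacle. Indeed, take a minimal subset of $W$ that satisfies~\eqref{eq:W}. Each of its nodes $u$ has more than $r(u)$ links inside it, as otherwise $u$ could be removed.

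\begin{lemma}\label{lem:obstacle}
There is an $\eta>0$ such that, with probability $1-o(1/n)$, there is no obstacle with at least $\ln\ln n$ and at most $\eta T$ links.
\end{lemma}

\begin{proof}
An obstacle with $h$ links uses $h$ clones on each side. Two given sets of $h$ clones are paired with each other with probability $1/\binom Th$. If the obstacle uses $j_u$ clones of $u$, then $\sum(j_u-2)\ge2$, the sum being over the nodes that it meets. So for any $z_1,z_2>0$ and $t\ge1$, the expected number of obstacles with $h$ links is at most
\begin{equation}\label{eq:gf}
\binom Th^{-1}t^{-2}\prod_{i=1}^2z_i^{-h}\exp\Bigg(\sum_{u\text{ on side }i}\ \sum_{j>r(u)}\binom{d(u)}jz_i^jt^{j-2}\Bigg).
\end{equation}
We take $z_i=\sqrt{h/(\kappa_iT)}$ and $t=\sqrt{\eta T/h}$, so that $z_it=O(\sqrt\eta)$.

A term with $j=2$ occurs only if $d(u)=b(u)+1$. By Lemma~\ref{lem:core} and the definition of $\kappa_i$, these terms sum on side $i$ to $(1+o(1))\kappa_iTz_i^2/2=(1+o(1))h/2$. If $j>r(u)$, then $\binom{d(u)}j\le2^{j+b(u)}$. So for small $\eta$ the terms with $j\ge3$ contribute $O(z_i^3t)$ for each node, and $O(\sqrt\eta\,h)$ in total. Also,
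\[
\binom Th\ge\frac{(1-\eta)^hT^h}{h!}\ge\frac{(1-\eta)^h(eT/h)^h}{e\sqrt h}.
\]
Hence~\eqref{eq:gf} is at most
\[
\frac{e\,h^{3/2}}{\eta T}\Big(\sqrt{\kappa_1\kappa_2}\;e^{O(\sqrt\eta)+o(1)}\Big)^h .
\]
By Claim~\ref{cl:calc}(i), the base of the power is bounded away from $1$ from below if $\eta$ is small. The sum over $h\ge\ln\ln n$ is therefore $o(1/n)$.
\end{proof}

For $S\subseteq C$, let $\partial S$ be the number of links between $S$ and $C\setminus S$.

\begin{lemma}\label{lem:exp}
For every $\eta>0$ there is a $\gamma>0$ such that, with probability $1-e^{-\Omega(n)}$, every $S\subseteq C$ with $\lk(S)\ge\eta T$ and $\lk(C\setminus S)\ge\eta T$ satisfies $\partial S>\gamma T$.
\end{lemma}

\begin{proof}
Let $\Ent(p)=-p\ln p-(1-p)\ln(1-p)$. If all degrees on one side are at least $a$, then for $z>0$ we have $\prod_u(1+z^{d(u)})\le(1+z^a)^{T/a}$, because $(1+z^d)^{1/d}$ is non-increasing in $d$. Taking $z^a=p/(1-p)$, we see that at most $e^{T\Ent(p)/a}$ sets of nodes on that side have exactly $pT$ clones.

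Suppose that $S$ violates the lemma, spans $h$ links, and has $v_i$ clones on side $i$. Then $\eta\le h/T\le1-\eta$ and $h\le v_i\le h+\gamma T$. A given set with these $v_1,v_2$ spans exactly $h$ links with probability
\[
\binom{v_1}{h}\binom{T-v_1}{v_2-h}\Big/\binom T{v_2}\le(T+1)\,e^{T(2\Ent(\gamma)-\Ent(v_2/T))}.
\]
So the expected number of violating sets with parameters $(h,v_1,v_2)$ is at most
\[
(T+1)\exp\Big(T\Big(\frac{\Ent(v_1/T)}{\ell+1}+\frac{\Ent(v_2/T)}{s+1}-\Ent(v_2/T)+2\Ent(\gamma)\Big)\Big).
\]
By~\eqref{eq:56} and the uniform continuity of $\Ent$, this is at most $(T+1)e^{-T\Ent(\eta)/7}$ if $\gamma$ is small. There are only $O(T^3)$ choices for the parameters.
\end{proof}

The next lemma is the key step. It needs no assumption on the sign or size of $X$, which is what allows us to work inside the critical window.

\begin{lemma}\label{lem:boundary}
For every $\gamma>0$, with probability $1-n^{-\omega(1)}$ every maximizer $S\subseteq C$ of $f$ satisfies $\partial S\le\gamma T$.
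\end{lemma}

To prove it we perturb the core in a way that rewards sets with a large boundary, and show that the maximum hardly grows. Let $\Gamma(t,a_1,a_2)$ be the following random structure on the clones of the core. Choose $t$ disjoint links uniformly at random, and then \emph{pin} $a_i$ uniformly chosen remaining clones on side $i$. All other clones are \emph{free}. Let $f_\Gamma(S)$ be the number of links inside $S$, plus the number of pinned clones of nodes in $S$, minus $\sum_{u\in S}b(u)$. Define
\[
F(t,a_1,a_2)=\E\max_Sf_\Gamma(S),\qquad
L_i(p)=\frac1T\sum_{u\text{ on side }i}\E\big(\Bin(d(u),p)-b(u)\big)^+ .
\]

\begin{lemma}\label{lem:interp}
Fix $0<\eps<1/2$ and a non-decreasing function $\rho:[0,1]\to[0,1]$. Let $\theta=1-2\eps$ and $a=\lfloor\eps T\rfloor$. Then
\[
F(T-2a,a,a)\le T\sup_{0\le p\le1}\big\{L_1(\eps+\theta p)+L_2(\eps+\theta\rho(p))-\theta p\rho(p)\big\}+o(T).
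\]
\end{lemma}

We postpone the proof to the end of this section.

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Let $\eps>0$ be small and $a=\lfloor\eps T\rfloor$. Delete $2a$ random links of the core. For a random half of them pin the clone on side 1, and for the other half pin the clone on side 2. The result $\Gamma$ is distributed as $\Gamma(T-2a,a,a)$. A link inside $S$ contributes $1$ to $f_\Gamma(S)$ whether or not it is deleted. A link between $S$ and $C\setminus S$ contributes $1$ with probability $a/T$. Therefore, given the core, the expectation of $f_\Gamma(S)$ is $f(S)+(a/T)\,\partial S$, and so
\[
\E\max_{S\subseteq C}\Big(f(S)+\frac aT\,\partial S\Big)\le F(T-2a,a,a).
\]
The maximum on the left changes by at most $2$ when two clones exchange partners. Hence, with probability $1-n^{-\omega(1)}$,
\begin{equation}\label{eq:pert}
f(S)+\frac aT\,\partial S\le F(T-2a,a,a)+T^{2/3}\qquad\text{for all }S\subseteq C.
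\end{equation}

By Lemma~\ref{lem:core}, the functions $L_1$ and $L_2$ converge uniformly on $[0,1]$ to
\[
\Lambda_1(p)=\frac{\E(\Po(\xi p)-\ell)^+}{kc\bx\by},\qquad\Lambda_2(q)=\frac{cR(\by q)}{kc\bx\by}.
\]
Here vertices of large degree are negligible, because $T/n\to kc\bx\by=\sum_{i>\ell}i\,\Pr{Z=i}$. The derivatives $\Lambda_1'(p)=Q(\xi p,\ell)/\by$ and $\Lambda_2'(q)=B(\by q)/\bx$ are increasing bijections of $[0,1]$. Let $\rho$ be the inverse of $\Lambda_2'$, write $q=\rho(p)$, and put
\[
G_\eps(p)=\Lambda_1(\eps+(1-2\eps)p)+\Lambda_2(\eps+(1-2\eps)q)-(1-2\eps)pq .
\]
Since $\bx p=B(\by q)$, we have
\[
G_0(p)=\frac{\Phi_c(\bx p,\by q)}{kc\bx\by}=\frac{\psi_c(\by q)}{kc\bx\by}.
\]
By Claim~\ref{cl:calc}(iii), $G_0$ attains its maximum only at $0$ or $1$. By Lemma~\ref{lem:core}, $T\max G_0=X^++o(T)$. Uniformly in $p$,
\[
G_\eps(p)=G_0(p)+\eps\big((1-2p)\Lambda_1'(p)+(1-2q)\Lambda_2'(q)+2pq\big)+O(\eps^2).
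\]
The coefficient of $\eps$ is continuous and vanishes at $p=0$ and at $p=1$. So it is at most $\gamma/4$ in a neighbourhood of these two points, and outside this neighbourhood $G_0$ is bounded away from its maximum. We may therefore fix $\eps$ so small that $\max G_\eps\le\max G_0+\gamma\eps/2$. Now Lemma~\ref{lem:interp} gives
\[
F(T-2a,a,a)\le X^++\gamma\eps T/2+o(T).
\]
A maximizer $S$ has $f(S)\ge X^+$, so~\eqref{eq:pert} yields $\partial S\le\gamma T/2+o(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We may assume that $K>c^*$. Fix $c_1\in(c_0,c^*)$. Let $\mathcal A$ be the event of Lemma~\ref{lem:small}, and let $\mathcal B_m$ be the event that $\df_\ell(\Ht_m)>X_\ell(\Ht_m)^+$. We claim that $\Pr{\mathcal A\cap\mathcal B_m}=o(1/n)$ uniformly for $c_1n\le m\le Kn$. By passing to subsequences, we may assume that $m/n$ converges.

Suppose that $\mathcal A\cap\mathcal B_m$ occurs. By Proposition~\ref{prop:det} and~\eqref{eq:56}, the set $S^-$ is non-empty and $\lk(S^-)\ge6|S^-|/5$. So $\mathcal A$ implies that $\lk(S^-)=\Omega(n)$. The set $W=C\setminus S^-$ spans an obstacle, which by $\mathcal A$ has at least $\ln\ln n$ links. Outside the exceptional events of Lemmas~\ref{lem:core} and~\ref{lem:obstacle}, it follows that $\lk(W)=\Omega(n)$. But then the conclusions of Lemmas~\ref{lem:exp} and~\ref{lem:boundary} contradict each other. This proves the claim.

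By a union bound, with probability $1-o(1)$ no $\mathcal B_m$ with $c_1n\le m\le Kn$ occurs. At $m_1=\lceil c_1n\rceil$ we have $X<0$ with probability $1-o(1)$, because $\phi(c_1)<0$. Hence $\df_\ell(\Ht_{m_1})=0$. The deficiency then vanishes for all $m\le m_1$, and~\eqref{eq:minmax} completes the proof.
\end{proof}

\subsubsection*{Bounding $F$ by Interpolation}

It remains to prove Lemma~\ref{lem:interp}. Asymptotic formulas for maxima of this kind were obtained by local weak convergence in~\cite{Lel,LLM}. We give a direct proof of the one inequality that we need. It follows the idea of the adaptive interpolation of Barbier and Macris~\cite{BM}. Interpolation along a random walk in the configuration model was used by Salez~\cite{Sal}.

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
We construct all $\Gamma(t,a_1,a_2)$ with $t+a_1,\,t+a_2<T$ from a uniform ordering of the clones on each side. The first $t$ clones of the two sides are linked in order, and the next $a_i$ clones on side $i$ are pinned. Swapping two clones changes $\max f_\Gamma$ by at most $2$, so its standard deviation is $O(\sqrt T)$.

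The function $f_\Gamma$ is supermodular and integer-valued. Let $S^+$ be its largest maximizer. Let $\alpha_i$ be the fraction of free clones on side $i$ that belong to nodes of $S^+$, and put $\ba_i(t,a_1,a_2)=\E\alpha_i$. A new pin or link raises the maximum by $1$ if it lies in $S^+$, and leaves it unchanged otherwise. So increasing $a_i$ by $1$ increases $F$ by $\ba_i$, and increasing $t$ by $1$ increases $F$ by $\E(\alpha_1\alpha_2)$.

Adding pins can only enlarge $S^+$. Indeed, let $f_{\Gamma'}$ be the new function and $S'$ its largest maximizer. Then
\[
f_{\Gamma'}(S^+\cup S')-f_{\Gamma'}(S')\ge f_\Gamma(S^+\cup S')-f_\Gamma(S')\ge f_\Gamma(S^+)-f_\Gamma(S^+\cap S')\ge0,
\]
so $S^+\subseteq S'$. Since $\ba_i$ is the probability that the last clone on side $i$ lies in $S^+$, it is non-decreasing in $a_1$ and in $a_2$.

Put $h=\lceil T^{3/4}\rceil$. Let $D$ and $D'$ be the maxima for $\Gamma=\Gamma(t,a_1,a_2)$ and for $\Gamma(t,a_1,a_2+h)$. Evaluating at $S^+$ shows that $\E(D'-D\mid\Gamma)\ge h\alpha_2$. Therefore
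\[
h\,\E(\alpha_1\alpha_2)\le\E\big(\alpha_1(D'-D)\big)\le\ba_1\,\E(D'-D)+O(\sqrt T).
\]
By monotonicity, $\E(D'-D)\le h\,\ba_2(t,a_1,a_2+h)$. Hence
\begin{equation}\label{eq:HJ}
F(t+1,a_1,a_2)-F(t,a_1,a_2)\le\ba_1(t,a_1,a_2)\,\ba_2(t,a_1,a_2+h)+O(T^{-1/4}).
\end{equation}

We now trade links for pins along a random walk, in which $t$ runs from $t_0=T-2a$ down to $0$. Let $U_t,U_t'$ be independent uniform variables on $[0,1]$. At the state $(t,a_1,a_2)$ with $t\geq1$, put
\[
p_t=\ba_2(t-1,a_1,a_2+h),\qquad q_t=\rho(p_t),\qquad\Delta_t=p_t-\ba_2(t-1,a_1,a_2)\ge0,
\]
and move to $\big(t-1,\ a_1+\mathbf 1[U_t\le p_t],\ a_2+\mathbf 1[U_t'\le q_t]\big)$. By monotonicity, the expected value of $F$ at the new state is at least
\[
F(t-1,a_1,a_2)+p_t\,\ba_1(t-1,a_1,a_2)+q_t(p_t-\Delta_t).
\]
By~\eqref{eq:HJ}, this is at least
\begin{equation}\label{eq:step}
F(t,a_1,a_2)+p_tq_t-\Delta_t-O(T^{-1/4}).
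\end{equation}

To control the errors $\Delta_t$, let $I=\lceil T^{1/8}\rceil$ and run walks $0,1,\dots,I$ with the same variables $U_t,U_t'$. Walk $j$ starts at $(t_0,a,a+jh)$. As $t+a_i$ never increases and $Ih=o(T)$, all the quantities above are defined for large $T$. Since $\ba_2$ and $\rho$ are non-decreasing, induction shows that at every time
\[
a_1^{(j+1)}\ge a_1^{(j)}\qquad\text{and}\qquad a_2^{(j+1)}\ge a_2^{(j)}+h .
\]
Consequently,
\[
\sum_{j<I}\Delta_t^{(j)}\le\sum_{j<I}\Big(\ba_2\big(t-1,a_1^{(j+1)},a_2^{(j+1)}\big)-\ba_2\big(t-1,a_1^{(j)},a_2^{(j)}\big)\Big)\le1 .
\]
So some walk $j<I$ satisfies $\E\sum_t\Delta_t\le T/I$. Let $(0,a_1^*,a_2^*)$ be its final state. Summing~\eqref{eq:step} along this walk gives
\begin{equation}\label{eq:sum}
F(t_0,a,a)\le F(t_0,a,a+jh)\le\E\Big(F(0,a_1^*,a_2^*)-\sum_{t=1}^{t_0}p_tq_t\Big)+o(T).
\end{equation}

Without links, the maximum of $f_\Gamma$ is the sum over all nodes $u$ of the positive part of the number of pins at $u$ minus $b(u)$. Pinning each clone on side $i$ independently with probability $a_i/T$ changes its expectation by $O(\sqrt T)$. Hence
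\[
F(0,a_1,a_2)=TL_1(a_1/T)+TL_2(a_2/T)+O(\sqrt T).
\]
The differences $a_1^*-a-\sum_tp_t$ and $a_2^*-a-jh-\sum_tq_t$ are martingale sums of variance at most $T$. The derivatives $L_i'$ are non-decreasing and take values in $[0,1]$, so the $L_i$ are convex and $1$-Lipschitz. By Jensen's inequality, the right-hand side of~\eqref{eq:sum} is at most
\[
\frac T{t_0}\,\E\sum_{t=1}^{t_0}\Big(L_1(\eps+\theta p_t)+L_2(\eps+\theta q_t)-\theta p_tq_t\Big)+o(T).
\]
Since $q_t=\rho(p_t)$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

When the average degree is large, first moment estimates suffice. For $U\subseteq V$ put
\[
\mu_H(U)=\sum_{e\in E}(|e\cap U|-s)^+ .
\]
The largest value of $f(S)$ among sets with $S\cap V=U$ is $\mu_H(U)-\ell|U|$.

Fix $\eps\in(0,1/4)$ so small that
\[
2^k\eps\le\frac1{64k},\qquad k(1-\eps)^k>k-\frac14,\qquad(k-1)\frac{1+\eps}{1-\eps}\le k-\frac12 .
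\]
The function $R$ is strictly convex, with $R(0)=0$ and $R(1)=w$. So $R(\beta)/\beta$ is strictly increasing, and we can fix $\eta\in(0,\eps)$ with $R(1-\eps)/(1-\eps)<(1-2\eta)w$.

We generate the process by giving the $k$-sets independent uniform arrival times in $[0,1]$. Let $H(p)$ consist of the $k$-sets that have arrived by time $p$. For given $p$, write $\lambda=p\binom nk/n$, $H^+=H(p)$ and $H^-=H((1-\eta)p)$.

\begin{lemma}\label{lem:block}
There are constants $\gamma,\lambda_0>0$ such that, for $\lambda\ge\lambda_0$ and large $n$, the following hold with probability at least $1-e^{-\gamma\lambda}$.
\begin{enumerate}
\item[(a)] $H^-$ has at least $(1-2\eta)\lambda n$ edges, and $H^+$ has at most $(1+\eta)\lambda n$ edges.
\item[(b)] $\mu_{H^+}(U)\le(1-2\eta)w\lambda|U|$ for all $U\subseteq V$ with $|U|\le(1-\eps)n$.
\item[(c)] There is no $Y\subseteq V$ with $1\le|Y|\le\eps n$ such that at most $(k-\frac12)\lambda|Y|$ edges of $H^-$ meet $Y$ in exactly one vertex and $\sum_{e\in H^+}(|e\cap Y|-1)^+\ge|Y|$.
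\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Chernoff bounds.

For (b), let $|U|=t=\beta n\geq1$. For a convex function, the expectation under sampling without replacement is at most that under sampling with replacement~\cite[Theorem~4]{Hoe}. So $\E\mu_{H^+}(U)\le\lambda nR(\beta)$. The variable $\mu_{H^+}(U)/w$ is a sum of independent variables with values in $[0,1]$. Its mean is at most $\vartheta a$, where
\[
a=(1-2\eta)\lambda t\ge\frac{\lambda t}2,\qquad\vartheta=\frac{R(\beta)}{(1-2\eta)w\beta}.
\]
By the Chernoff bound, it exceeds $a$ with probability at most $(\vartheta e^{1-\vartheta})^a$. For $\beta\le1-\eps$ the quantity $\vartheta$ is bounded away from $1$ from below, and $\vartheta=O(\beta)$ because $s\ge1$. Hence $\vartheta e^{1-\vartheta}\le(\beta/e)^{\gamma_1}$ for a constant $\gamma_1>0$. There are at most $(e/\beta)^t$ sets of size $t$. So for large $\lambda$, part (b) fails with probability at most $\sum_{t\ge1}e^{-\gamma_1\lambda t/4}$.

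For (c), let $|Y|=t$. The number of edges of $H^-$ that meet $Y$ in exactly one vertex is binomial with mean $(1-\eta)pt\binom{n-t}{k-1}\ge(k-\frac14)\lambda t$. So the first condition holds with probability at most $e^{-\lambda t/(32k)}$. At most $\binom nk\binom kj(t/n)^j$ of the $k$-sets meet $Y$ in exactly $j$ vertices. With $z=\eps n/t\ge1$, Markov's inequality bounds the probability of the second condition by
\[
z^{-t}\exp\Bigg(\sum_{j=2}^k\lambda n\binom kj\Big(\frac tn\Big)^jz^{j-1}\Bigg)\le z^{-t}e^{2^k\eps\lambda t}.
\]
The two conditions depend on disjoint families of $k$-sets and are thus independent. So (c) fails with probability at most $\sum_{t\ge1}(e/\eps)^te^{-\lambda t/(64k)}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Apply Lemma~\ref{lem:block} to all $p=(1-\eta)^j$, $j\ge0$, for which $\lambda\ge K/2$. The corresponding values of $\lambda$ form a geometric progression, so the failure probabilities sum to at most $\delta$ if $K$ is large. With probability $1-o(1)$, fewer than $Kn$ edges have arrived by the time at which $\lambda=K/2$. Then every $H=H_m$ with $m\ge Kn$ satisfies $H^-\subseteq H\subseteq H^+$ for one of these $p$. The rest of the argument is deterministic.

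Let $\ell\ge1$ be such that $\df_\ell(H)>0$, and put $U=S^-\cap V$. Then $U$ maximizes $\mu_H(U)-\ell|U|$, and the maximum is $f(S^-)>0$. If $|U|\le(1-\eps)n$, then (a) and (b) give
\[
0<f(S^-)\le(wm/n-\ell)|U|<wm-\ell n=f(V\cup E),
\]
a contradiction. So $|U|>(1-\eps)n$. As $\ell|U|<\mu_H(U)\le wm$, we get $\ell<2wm/n$, which proves the second assertion. By (a) we also get
\begin{equation}\label{eq:ell}
\ell<\frac{1+\eta}{1-\eps}\,w\lambda\le\Big(k-\frac12\Big)\lambda .
\end{equation}

Suppose now that $\df_\ell(H)>X_\ell(H)^+$. By Proposition~\ref{prop:det}, the set $W=C\setminus S^-$ spans more links than it has nodes, so it contains a cycle. Delete $U$ from the incidence graph, and let $Y$ be the set of vertices in the component that contains this cycle. Then $1\le|Y|\le\eps n$. The component has at least as many links as nodes, which means that
\[
\sum_{e\in E}(|e\cap Y|-1)^+\ge|Y| .
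\]
If an edge meets $Y$ in exactly one vertex $v$, then its other $k-1\ge s$ vertices lie in $U$. So each such edge contributes $1$ to $\mu_H(U\cup\{v\})-\mu_H(U)$. This difference is at most $\ell$, because $U$ is a maximizer. Hence at most $\ell|Y|$ edges of $H$ meet $Y$ in exactly one vertex. By~\eqref{eq:ell} and $H^-\subseteq H\subseteq H^+$, the set $Y$ contradicts (c).
\end{proof}

\end{document}
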